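# Exact Low-Density Law of Coulomb Ordering in Two-Dimensional Anderson-Localized Electron Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider strongly localized electrons in a plane, with independent random levels and long-range Coulomb repulsion. Slutskin, Pepper and Kovtun predicted that such electrons approach a Wigner lattice as their density goes to zero, and estimated the order of magnitude of their energy from a trial state. We prove local crystalline order for the true ground state and find the exact asymptotics of its energy. For a flat band edge, the energy per electron exceeds that of the Wigner crystal by $(K+o(1))\sqrt{\varepsilon_c\varepsilon_F}$, where $\varepsilon_c$ is the Coulomb energy and $\varepsilon_F$ the Fermi energy. The constant $K$ is the ground-state energy of a parameter-free dipole glass, and the phonon spectrum fixes it to within a factor 1.71. We also solve the problem for a density of levels proportional to $\varepsilon^{\alpha-1}$ at the band edge. Ordering occurs if and only if $\alpha<2$.

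**a. Introduction.** Since Wigner's work [1], repulsion has been expected to crystallize a sufficiently dilute electron gas. For strongly localized electrons, whose levels are spread over a width $\Delta\gg\varepsilon_c$, the usual picture is instead a Fermi glass with a Coulomb gap [2]. Slutskin, Pepper and Kovtun [3] observed that at low density $\varepsilon_c$ must be compared with the Fermi energy and not with $\Delta$. They predicted a Coulomb ordered Anderson localized electron system (COALES).

Their argument puts one electron near each site of the Wigner lattice and balances deformation energy against level energy. This is a variational estimate. It leaves the coefficient undetermined, and it does not exclude better states that use soft shear modes or defects to reach deeper wells.

Other work on disordered Wigner crystals mostly takes the crystal as given and asks how impurities distort it [4], or treats small systems numerically. For charged impurities, disorder has been argued to win at low density [5], so the kind of disorder matters. The clean problem was settled only recently. OpenAI [6] constructed the Fourier bounds conjectured by Cohn and Kumar [7] for Gaussians, which imply that the triangular lattice minimizes the Coulomb energy [8]. Muratov and Simon [9] announced a separate proof with rigidity estimates. These works contain no disorder. As far as we know, the prediction of Ref. [3] has been neither proved nor sharpened.

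The purpose of this paper is to obtain the exact law in two dimensions, with no assumption about the arrangement of the electrons. The main step is a lower bound valid for the true ground state. It rests on an inequality, Eq. (16), which limits what a pinned elastic system can gain from soft modes by the determinant of its elastic matrix.

**b. The Basic Assumptions and the Result.** As in Ref. [3], tunnelling is neglected, so a state is a choice of occupied wells. The electrons and the wells have densities $\bar r^{-2}$ and $r_0^{-2}$, and the interaction is $v(r)=e^2/\kappa r$. We put $\varepsilon_c=v(\bar r)$, $\gamma=\Delta/v(r_0)$ and $\sigma=r_0/\bar r$.

The levels are independent and lie in $[0,\Delta]$. The distribution function $F$ of $\varepsilon/\Delta$ satisfies $F(x)/x^\alpha\to1$ as $x\to0$, with $\alpha>0$. Ref. [3] treats $\alpha=1$. Define

$$\varepsilon_F=\Delta\sigma^{2/\alpha},\qquad \lambda=(\varepsilon_c/\varepsilon_F)^\alpha=\gamma^{-\alpha}\sigma^{\alpha-2},\qquad p=1+\alpha,\qquad \eta=\lambda^{-1/2p}.\tag{1}$$

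From now on the units of length and energy are $\bar r$ and $\varepsilon_c$.

Let $\Lambda$ be the triangular lattice of density one, $a$ its spacing and $\Lambda^*$ its dual. We put $N$ electrons, $N$ a perfect square, on the torus $\mathbb R^2/\sqrt N\Lambda$. The torus is divided into cells of area $\sigma^2$ and diameter $O(\sigma)$, with one well in each. The well positions are otherwise arbitrary, regular or not.

With $g_t(x)={\rm e}^{-\pi t|x|^2}$ one has $1/|x|=\int_0^\infty g_t(x)\,t^{-1/2}dt$. The energy, with a neutralizing background and measured from that of the Wigner crystal, is therefore

$$H=W+\sum_x\varepsilon_x,\qquad W=\int_0^\infty\frac{W_t\,dt}{\sqrt t},\qquad W_t=\frac12\sum_x\sum_{y\ne x}g_t(x-y)-\frac N2\sum_{m\in\Lambda\setminus0}g_t(m).\tag{2}$$

Here $x$ runs over the electrons of one period and $y$ over all electrons and their images. Brackets denote the disorder average, and $\delta\varepsilon_g=\langle\min H\rangle/N$. We take $N\to\infty$ first (upper or lower limit) and then $\sigma\to0$, at fixed $\gamma$ and $F$. The letters $C,c$ denote positive constants independent of $N$ and $\sigma$.

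Our results rely on the following computer-assisted theorem [6], for which a Lean formalization is reported. *For every $t>0$ there is a real radial Schwartz function $f_t$ such that*

$$f_t\le g_t,\qquad \hat f_t\ge0,\qquad f_t=g_t\ \text{on }\Lambda\setminus0,\qquad \hat f_t=0\ \text{on }\Lambda^*\setminus0,\tag{3}$$

where $\hat f(k)=\int f(x){\rm e}^{-2\pi ik\cdot x}d^2x$.

Let $R\ge1$ and $\tau<a/4$. We call an electron *$(R,\tau)$-ordered* if some shifted and rotated copy of $\Lambda$ fits its surroundings in the following sense. Up to distance $R$ from it, every electron is within $\tau$ of a site, and every site has exactly one electron within $\tau$. We also put $S=\sum(|x-y|-a)^2$, summed over the pairs in one period with $|x-y|\le a+\delta_0$. The small constant $\delta_0$ is fixed in item c.

**Theorem.** *(i) If $\alpha<2$, then*

$$\delta\varepsilon_g=(K+o(1))\,\eta^2,\tag{4}$$

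*which in ordinary units is $(K+o(1))\,\varepsilon_c^{1/p}\varepsilon_F^{\alpha/p}$. Asymptotically, a fraction $1/p$ of this is Coulomb energy. The constant $K$, defined by Eq. (13), depends on $\alpha$ alone and satisfies*

$$\frac p{\rm e}\left(\frac{\Omega}{2\pi\Gamma(p)}\right)^{1/p}\le K\le\Gamma\!\left(1+\frac1p\right)\left(\frac{p\,\Omega}{2\pi}\right)^{1/p}.\tag{5}$$

*Here $\Omega$ is the geometric mean of the eigenvalues of the dynamical matrix of the Wigner crystal.*

*(ii) If $\alpha<2$, the ground state has $c\eta^2\le\langle S\rangle/N\le C\eta^2$. For $R,b\ge1$ with $bR^2\eta\le c$, all but a mean fraction $CR^2(b\eta+b^{-2})$ of its electrons are $(R,CbR^2\eta)$-ordered.*

*(iii) If $\alpha\ge2$, the mean fraction of $(2,\tau)$-ordered electrons in the ground state tends to zero as $\sigma\to0$ and then $\tau\to0$.*

For $\alpha=1$ one has $\eta=(\gamma r_0/\bar r)^{1/4}$, the displacement scale estimated in Ref. [3], and (5) gives $0.293\sqrt\Omega<K\le\frac12\sqrt\Omega$.

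**c. Electron Ordering.** We first show that small $W$ forces order. Put $h_t=g_t-f_t\ge0$ and $\rho_k=\sum_x{\rm e}^{-2\pi ik\cdot x}$. Poisson summation and (3) give the identity behind the Cohn–Kumar bound,

$$W_t=\frac12\sum_x\sum_{y\ne x}h_t(x-y)+\frac1{2N}\sum_{k\ne0}\hat f_t(k)|\rho_k|^2,\tag{6}$$

where $k$ runs over the wave vectors of the torus. Every term is nonnegative.

*Stiffness of the bonds.* We need to know that $h_t$ is not too flat at distance $a$. This follows from (3) alone. Let $t\ge1$ and $\bar g={\rm e}^{-\pi ta^2}$. On $\Lambda\setminus0$ the function $h_t$ is minimal, so $\nabla f_t=\nabla g_t$ and $\nabla^2f_t\le\nabla^2g_t$ there, $\nabla^2$ being the Hessian. Likewise $\nabla\hat f_t=0$ on $\Lambda^*\setminus0$. Poisson summation applied to $x\cdot\nabla f_t$, to $f_t$ and to ${\rm tr}\,\nabla^2f_t$ gives, in turn,

$$\hat f_t(0)=\pi t\sum_m|m|^2g_t(m)\le Ct\bar g,\qquad \int\hat f_t=f_t(0)\le\hat f_t(0),$$

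$$4\pi^2\int|k|^2\hat f_t=\sum_{m\ne0}{\rm tr}\,\nabla^2f_t(m)\le Ct^2\bar g.$$

As a function of the radius, $f_t(r)=\int\hat f_t(k)J_0(2\pi|k|r)\,d^2k$, and $|J_0''(x)|\le Cx^{-1/2}$. Hence $|f_t|\le Ct\bar g$, and for $r\ge a/2$ Hölder's inequality gives

$$|f_t''(r)|\le C\int|k|^{3/2}\hat f_t\le C(t\bar g)^{1/4}(t^2\bar g)^{3/4}=Ct^{7/4}\bar g.$$

For large $t$, however, $g_t''\ge ct^2\bar g$ on $[a/2,a+1/t]$, and $g_t\gg t\bar g$ on $[0,a/2]$.

Fix a large $t_0$ and put $\delta_0=1/(t_0+1)$. For $t_0\le t\le t_0+1$ it follows that $h_t(r)\ge c(r-a)^2$ on $[0,a+\delta_0]$. By (6),

$$S\le CW.\tag{7}$$

*Counting defects.* In a planar set with all distances at least $a$, every Voronoi cell has area at least 1, with equality only for the regular hexagon of $\Lambda$ [10]. A cell of bounded area is convex and contains a disc of radius $a/2$, so it has bounded diameter. By compactness, its area is at least $1+c$ if the point has fewer than six neighbours within $a+\delta_0$.

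For small $\delta$, call an electron *regular* if it has no neighbour closer than $a-\delta$ and at least six within $a+\delta$. Delete every electron belonging to a pair whose length is in $[0,a-\delta)$ or $(a+\delta,a+\delta_0]$. By (7) their number is $N_1\le CW/\delta^2$. Let $N_2$ of the remaining electrons have fewer than six remaining neighbours within $a+\delta_0$. Adding the Voronoi areas of the remaining set gives

$$N\ge(1-\delta/a)^2(N-N_1+cN_2).$$

All the other electrons are regular, so at most $C(\delta N+W/\delta^2)$ are irregular.

Suppose now that all electrons within $10R$ of $x$ are regular, and that $\delta R^2\le c$. Two bonds at a common electron make an angle of at least $\pi/3-C\delta$. There are therefore exactly six bonds at each electron, and they form a regular star up to errors $C\delta$. Adjacent stars share a bond, so their orientations differ by at most $C\delta$.

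Fit a copy of $\Lambda$ to the star at $x$. Following a lattice path of $j$ steps, we reach an electron within $C\delta j^2$ of the corresponding site. Thus every site within $R+2$ of $x$ has an electron within $C\delta R^2$. There is no room for another electron, since every point of the plane is within $a/\sqrt3$ of a site. So $x$ is $(R,C\delta R^2)$-ordered.

Regular electrons are well separated, so one irregular electron spoils at most $CR^2$ of them. For every configuration, therefore,

$$\#\{\text{electrons not }(R,C\delta R^2)\text{-ordered}\}\le CR^2(\delta N+W/\delta^2).\tag{8}$$

Estimate (8) plays the role of the rigidity estimates announced in Ref. [9].

**d. Dipole Glass.** Put $D(m)=-\nabla^2|m|^{-1}$ for $m\in\Lambda\setminus0$, and $D(0)=-\sum_{m\ne0}D(m)$. These sums converge absolutely. Let the electrons sit at $m+U_m$, with $|U_m|\le a/10$. The linear term in each $W_t$ vanishes by symmetry, and Taylor's formula gives

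$$W=\frac12\sum_{m,m'}U_m\cdot D(m-m')U_{m'}+O\Big(\sum_m|U_m|^3\Big).\tag{9}$$

The dynamical matrix is $\hat D(k)=\int_0^\infty\hat D_t(k)\,t^{-1/2}dt$, where $\hat D_t=\sum_m\nabla^2g_t(m)(1-\cos2\pi k\cdot m)$. Poisson summation of the part containing $f_t$ gives

$$\hat D_t(k)=\sum_m\nabla^2h_t(m)(1-\cos2\pi k\cdot m)+4\pi^2\sum_{G\in\Lambda^*}\hat f_t(k+G)\,(k+G)\otimes(k+G).\tag{10}$$

Again every term is nonnegative. By item c,

$$\hat D\ge c\hat D_{\rm nn},\qquad \hat D_{\rm nn}(k)=\sum_{|m|=a}m\otimes m\,(1-\cos2\pi k\cdot m).$$

The function $\ln\det\hat D_{\rm nn}$ is integrable over the Brillouin zone, which has area one. Hence $\ln\Omega=\frac12\int\ln\det\hat D\,d^2k$ is finite.

For a finite set $B$ of sites, let $D_B$ be the restriction of $D$ to $B$. We use Szegő's relations

$$\ln\det D_B\ge2|B|\ln\Omega,\qquad \ln\det(D_B+\mu)\le2|B|(\ln\Omega+o(1)).\tag{11}$$

The first is Jensen's inequality. The second holds for growing discs or rhombi and $\mu\to0$. At fixed $\mu$ it follows, with $\hat D+\mu$ in place of $\hat D$, from the convergence of normalized traces of polynomials in $D_B$. One then lets $\mu\to0$. The same relations hold for any continuous nonnegative symbol with integrable log-determinant.

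*Definition of $K$.* Attach to each site an independent Poisson set $\Pi_m$ of points $(u,\xi)\in\mathbb R^2\times(0,\infty)$, with intensity $d^2u\,d(\xi^\alpha)$. Here $u$ is a possible dipole and $\xi$ its level. For a positive definite matrix $M$ acting on the dipoles of $B$, put

$$\mathcal E[M]=\min\Big\{\tfrac12u\cdot Mu+\sum_{m\in B}\xi_m:\ (u_m,\xi_m)\in\Pi_m\Big\}.\tag{12}$$

For $M=D_B$ this is the dipole glass of Ref. [3] with all parameters scaled out.

The minimizer is almost surely unique. Its law is invariant under $u\to-u$, so it has mean zero. Use the independent minimizers of two disjoint sets as a trial state for their union. The cross term averages to zero, so $\langle\mathcal E[D_B]\rangle$ is subadditive in $B$. Hence the limit

$$K=\lim\ \langle\mathcal E[D_B]\rangle/|B|\tag{13}$$

exists along $L\times L$ rhombi, and it equals the infimum over $L$. Large discs have the same limit. For the upper bound, fill the disc with rhombi of a fixed size. For the lower bound, fill with them the complement of the disc in a circumscribed rhombus.

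*Proof of (5).* Bound ${\rm e}^{-s\mathcal E}$, for $s>0$, by the sum over all choices in (12). This first-moment bound gives

$$\langle{\rm e}^{-s\mathcal E[D_B]}\rangle\le\big(2\pi\Gamma(p)s^{-p}\big)^{|B|}(\det D_B)^{-1/2}.$$

Jensen's inequality and (11) yield $K\ge s^{-1}\ln[s^p\Omega/2\pi\Gamma(p)]$. The best $s$ gives the lower bound in (5).

For a single site, a positive $2\times2$ matrix $\Sigma$ and any centre $w$, the minimum $Y$ of $\frac12(u-w)\cdot\Sigma(u-w)+\xi$ over $\Pi_m$ obeys

$${\rm Prob}(Y>y)=\exp\left(-\frac{2\pi y^p}{p\sqrt{\det\Sigma}}\right),\qquad \langle Y\rangle=\Gamma\!\left(1+\frac1p\right)\left(\frac{p\sqrt{\det\Sigma}}{2\pi}\right)^{1/p}.\tag{14}$$

Order the sites of a rhombus lexicographically and complete squares:

$$u\cdot D_Bu=\sum_j(u_j-w_j)\cdot\Sigma_j(u_j-w_j).$$

Here $w_j$ depends only on earlier dipoles, and $\prod_j\det\Sigma_j=\det D_B$. Choosing the dipoles one after another, each optimally, costs the sum of the means (14).

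The form $\Sigma_j$ is obtained by setting the earlier dipoles to zero and minimizing over the later ones. Thus $\Sigma_\infty\le\Sigma_j\le D(0)$, where $\Sigma_\infty$ corresponds to the infinite lattice, and $\Sigma_j\to\Sigma_\infty$ far from the boundary. By (11), $\det\Sigma_\infty\le\Omega^2$. This proves the upper bound in (5).

*Concentration.* If the diagonal blocks of $M$ are bounded by a fixed constant, there is a constant $C_1$ such that for all $B$ and $s>0$

$$\langle{\rm e}^{-s\mathcal E[M]}\rangle\le\exp\big(-s\langle\mathcal E[M]\rangle+C_1s^2|B|\big).\tag{15}$$

To see this, let $\mathcal E_m$ be the minimum (12) with $u_m$ free in $\mathbb R^2$ and $\xi_m=0$. It does not depend on $\Pi_m$. Moving $u_m$ from its free optimum to a point of $\Pi_m$ shows that $0\le\mathcal E-\mathcal E_m\le Y$. Given the other sets, $Y$ has the law (14) with a fixed $\Sigma$.

Reveal the sets one at a time. The $m$th martingale increment of $\mathcal E$ is $Z_m$ minus its conditional mean, where $Z_m\ge0$ is the expectation of $\mathcal E-\mathcal E_m$ given the first $m$ sets. The conditional second moment of $Z_m$ is at most $\langle Y^2\rangle$. Applying ${\rm e}^{-x}\le1-x+x^2/2$, valid for $x\ge0$, at each step proves (15).

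*The gain from soft modes.* If $0<M'\le M$, then for every $s>0$

$$\langle{\rm e}^{-s\mathcal E[M']}\rangle\le\left(\frac{\det M}{\det M'}\right)^{1/2}\langle{\rm e}^{-s\mathcal E[M]}\rangle.\tag{16}$$

We may assume $M'<M$, by shrinking $M'$ slightly and passing to the limit. Put $P=(M'^{-1}-M^{-1})^{-1}>0$. Then

$$u\cdot M'u=\min_w\,[(u-w)\cdot M(u-w)+w\cdot Pw].$$

Let $\mathcal E_w$ be the minimum (12) with $\frac12(u-w)\cdot M(u-w)$ as its quadratic term. Each $\Pi_m$ is translation invariant in law, so $\mathcal E_w$ is distributed as $\mathcal E[M]$. This is the statistical tilt symmetry [11], which also underlies the rigorous work of Ref. [12].

Insert the minimizer for $M'$ into $\mathcal E_w$, and call its optimal shift $w_*$. For all $w$,

$$\mathcal E_w+\tfrac12w\cdot Pw\le\mathcal E[M']+\tfrac12(w-w_*)\cdot(M+P)(w-w_*).$$

Multiply by $-s$, exponentiate, integrate over $w$ and average. The two Gaussian integrals have the ratio $[\det(M+P)/\det P]^{1/2}$. Since $1+MP^{-1}=MM'^{-1}$, this is (16).

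**e. The Ground-State Energy.** It is convenient to generate the levels from a Poisson process of points $(x,E)$ on the torus, with intensity $\lambda\,d^2x\,d(E^\alpha)$. If $E$ is the lowest mark in a cell, give the well of that cell the level

$$\varepsilon=\frac\gamma\sigma\,F^{-1}\!\left(1-{\rm e}^{-(\sigma E/\gamma)^\alpha}\right).\tag{17}$$

Since $\lambda\sigma^2=(\sigma/\gamma)^\alpha$, the levels are independent and have the required law. The function (17) is nondecreasing in $E$ and satisfies $\varepsilon\le CE$. Moreover, $\varepsilon/E\to1$ uniformly when $\min(\varepsilon,E)\le1$.

In the rest of this item $\alpha<2$. Then $\eta$ is a constant times a positive power of $\sigma$, and $\sigma/\eta=(\sigma\eta^2/\gamma)^{\alpha/2}\to0$.

Around a lattice site $m$, put $x=m+\eta u$ and $E=\eta^2\xi$. Because $\lambda\eta^{2p}=1$, the Poisson points within $a/2$ of the different sites become independent sets $\Pi_m$, cut off at $|u|=a/2\eta$. We complete them beyond the cutoff by independent points.

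*Upper bound.* Fix $L$ and $R$. Tile the sites by $L\times L$ rhombi, treating the $O(L\sqrt N)$ leftover sites as blocks of their own. In each block, minimize (12) for $M=D_B$ under the restriction $|u_m|\le R$. Occupy the wells of the cells that contain the chosen points.

The displacements are $\eta u_m+O(\sigma)$, so (9) gives $W=\frac12\eta^2u\cdot Du+o(\eta^2)N$. Different blocks are independent and have mean zero, so their coupling vanishes on average. The coupling of a block to its own periodic images vanishes as $N\to\infty$. By (17) and dominated convergence, the mean level at site $m$ is at most $(1+o(1))\eta^2\langle\xi_m\rangle$. Letting $\sigma\to0$, then $R\to\infty$, then $L\to\infty$, we obtain

$$\delta\varepsilon_g\le(K+o(1))\eta^2.$$

In particular $\langle W\rangle\le C\eta^2N$. Equations (7) and (8), with $\delta=b\eta$, now prove all of (ii) except the lower bound on $S$.

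*Lower bound.* Estimate (8) is too weak to let us treat defects as small errors on the scale $\eta^2$. Instead, we bound $H$ below by a sum of nonnegative local energies and discard those that meet a defect. Fix a small $\theta>0$.

*Step 1: local energies.* The conditions (3) define a closed set of pairs $(t,f_t)$, so $f_t$ can be chosen measurably in $t$. By Lusin's theorem it is continuous, as a Schwartz function, on compact sets $J$ that increase to almost all of $(0,\infty)$. We take each $J$ to contain a fixed subset of $[t_0,t_0+1]$ of positive measure. Put

$$f=\int_Jf_t\,t^{-1/2}dt,\qquad h=\int_Jh_t\,t^{-1/2}dt,\qquad \hat\psi=\chi\sqrt{\hat f}.$$

Here $0\le\chi\le1$ is smooth and radial, with compact support in $\{k\ne0:\hat f(k)>0\}$. Then $\psi$ is a real radial Schwartz function. Its sum over any shifted and rotated copy of $\Lambda$ is zero, by Poisson summation.

Let $\hat D'$ be the expression (10) with $h$ and $\hat\psi^2$ in place of $h_t$ and $\hat f_t$, and let $\Omega'$ be its geometric mean eigenvalue. We have $c\hat D_{\rm nn}\le\hat D'\le\hat D$. Also, $\hat D'\to\hat D$ pointwise when first $\chi$ and then $J$ increase. By dominated convergence we can fix $J$ and $\chi$ so that

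$$\ln(\Omega/\Omega')\le\theta^2/8C_1,\tag{18}$$

where $C_1$ is the constant in (15) for diagonal blocks bounded by $D(0)+1$.

Put $\ell=\eta^{-1/20}$. For the disc $Q_z$ of radius $\ell$ about a point $z$, define

$$H_z=\frac12\sum_{x\ne y\in Q_z}h(x-y)+\frac12\int_{Q_z}\Big(\sum_y\psi(r-y)\Big)^2d^2r+\sum_{x\in Q_z}\varepsilon_x\ \ge0.$$

Equation (6) and Parseval's identity give

$$\int H_z\,d^2z\le\pi\ell^2H.\tag{19}$$

*Step 2: most discs are harmonic.* Call $z$ *good* if the electron nearest to it is $(2\ell,C\eta\ell^4)$-ordered and no electron within $2\ell$ of that one has a level above 1. Apply (8) with $\delta=\eta\ell^2$, and use $\langle\sum_x\varepsilon_x\rangle\le C\eta^2N$. The mean fraction of electrons failing these conditions is at most

$$C\ell^2(\eta\ell^2+\ell^{-4}+\eta^2)=o(1).$$

Each of the others has a Voronoi cell of area $1-o(1)$. So the good points fill a mean fraction $1-o(1)$ of the torus.

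For each $z$, fix a nonrandom list of $O(\eta^{-4})$ copies of $\Lambda$ such that every copy lies within $\eta$ of one of them, up to distance $3\ell$ from $z$. If $z$ is good, one copy on the list fits the electrons. Let $B$ be the set of its sites within $\ell-1$ of $z$. The corresponding electrons are at $m+\eta u_m$, with $|u_m|\le C\ell^4$.

In $H_z$ we keep only these electrons in the first and third terms, and integrate only over the smaller disc $Q'=\{|r-z|\le\ell-\sqrt\ell\}$. A unit square holds at most $C\sigma^{-2}$ electrons, and $\psi$ decays faster than any power. For $r\in Q'$, the electrons and sites outside $B$ thus contribute less than any power of $\eta$ to their respective sums of $\psi$. Subtracting the vanishing lattice sum, we find

$$\sum_y\psi(r-y)=-\eta\sum_{m\in B}u_m\cdot\nabla\psi(r-m)+O(\eta^2\ell^8).$$

The function $h$ and its gradient vanish at nonzero lattice vectors. Taylor expansion therefore gives

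$$H_z\ge\tfrac12\eta^2u\cdot M_0u+\sum_{m\in B}\varepsilon_m-C\eta^3\ell^{14},$$

where

$$u\cdot M_0u=\frac12\sum_{m\ne m'\in B}(u_m-u_{m'})\cdot\nabla^2h(m-m')(u_m-u_{m'})+\int_{Q'}\Big(\sum_{m\in B}u_m\cdot\nabla\psi(r-m)\Big)^2d^2r.\tag{20}$$

The error is $o(\eta^2\ell^2)$, since $\eta\ell^{12}=\eta^{2/5}$.

Extend $u$ by zero, and in (20) extend the sum to all pairs of sites and the integral to the whole plane. This adds only nonnegative terms and produces $u\cdot D'_Bu$. Hence $0\le M_0\le D'_B\le D_B$.

Put $M'=M_0+\ell^{-9}$ and $M=D_B+\ell^{-9}$. Replacing $M_0$ by $M'$ changes the quadratic form by $O(\ell)$. Next, replace each well by the lowest Poisson point of its cell. This moves each $u_m$ by $O(\sigma/\eta)=o(1)$ and changes each level by a factor $1+o(1)$. Since $\|M'\|\le C$, the Cauchy–Schwarz inequality gives, for good $z$,

$$H_z\ge\eta^2\big[(1-\theta)\,\mathcal E[M']-o(\ell^2)\big].\tag{21}$$

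*Step 3: the free boundary gains nothing.* Let $B'$ be the set of sites within $\ell-2\sqrt\ell$ of $z$. For $u$ supported in $B'$, the terms missing from (20) are smaller than any power of $1/\ell$ times $|u|^2$. So the restriction of $M'$ to $B'$ is at least $D'_{B'}$.

The Schur complement of this restriction is at least $\ell^{-9}$, and it has dimension $O(\ell^{3/2})$. By the first relation (11), applied to $D'$,

$$\ln\det M'\ge2|B'|\ln\Omega'-C\ell^{3/2}\ln\ell.$$

The second relation (11) then gives

$$\tfrac12\ln(\det M/\det M')\le|B|\,[\ln(\Omega/\Omega')+o(1)].$$

By (13), $\langle\mathcal E[M]\rangle\ge(K-o(1))|B|$. Combining (15), (16) and (18) with Markov's inequality at $s=\theta/2C_1$, we obtain

$${\rm Prob}\big\{\mathcal E[M']\le(K-\theta)|B|\big\}\le\exp\big[-|B|\,(\theta^2/8C_1-o(1))\big].\tag{22}$$

Since $|B|\simeq\pi\eta^{-1/10}$, this remains $o(1)$ after summation over the $O(\eta^{-4})$ copies on the list. The ground state is thus free to choose its local position and orientation.

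By (21) and (22), on a mean fraction $1-o(1)$ of the torus

$$H_z\ge\pi\ell^2\eta^2\,[(1-\theta)(K-\theta)-o(1)].$$

Elsewhere $H_z\ge0$. Inserting this in (19) and letting $\theta\to0$ proves (4).

*Division of the energy.* Multiply all levels by a factor $q$. This multiplies $\gamma$ by $q$, and hence $\eta^2$ by $q^{\alpha/p}$. The ground-state energy is concave in $q$, with slope $\sum_x\varepsilon_x$ at $q=1$. Slopes of concave functions converge wherever the limit is differentiable. So the levels carry a fraction $\alpha/p$ of (4), and $W$ carries the rest. This completes (i).

*Fluctuations of the bonds.* Add to $h$ the function $\beta\zeta(r)(r-a)^2$. Here $0\le\zeta\le1$ is smooth, $\zeta(a)=1$, and $\zeta$ vanishes for $|r-a|\ge\delta_0$. The lower-bound proof, applied to the same ground state, now gives

$$\langle H+\beta S\rangle\ge(K_\beta-o(1))\eta^2N,$$

where $K_\beta$ is the constant (13) for the matrix $D+2\beta a^{-2}D_{\rm nn}$. By the lower bound in (5), $K_\beta\to\infty$ as $\beta\to\infty$. Fixing $\beta$ with $K_\beta>K+1$ and using (4), we get $\langle S\rangle\ge\eta^2N/\beta$. This completes (ii).

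**f. The Region of COALES Existence.** For $\alpha<2$, part (ii) shows that for any fixed $R$ and $\tau$ almost all electrons become $(R,\tau)$-ordered. We now prove that this fails for $\alpha\ge2$. In that case $\lambda$ stays bounded, so $\varepsilon_F=\lambda^{-1/\alpha}\ge c$.

As a trial state, take the lowest Poisson point within $a/20$ of each site of $\Lambda$ and occupy the well of its cell. Equations (9) and (17) give $\langle\min H\rangle\le CN\varepsilon_F$. Since $W\ge0$, the mean fraction of ground-state electrons with levels above $b\varepsilon_F$ is at most $C/b$.

A given well lies below $b\varepsilon_F$ with probability at most $Cb^\alpha\sigma^2$. The mean number of pairs of such wells whose distance is within $2\tau$ of $a$ is therefore at most $Cb^{2\alpha}(\tau+\sigma)N$.

A $(2,\tau)$-ordered electron has a neighbour at such a distance. Either the two form one of these pairs, or one of them lies above $b\varepsilon_F$. Each electron is such a neighbour of only boundedly many ordered electrons. The mean ordered fraction is thus at most

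$$C/b+Cb^{2\alpha}(\tau+\sigma).$$

Letting $\sigma\to0$, then $\tau\to0$, then $b\to\infty$ proves (iii).

For $\alpha<2$ the order also survives heating. The entropy of any state is at most $N\ln({\rm e}/\sigma^2)$. At temperature $T$, the thermal mean of $H$ therefore exceeds $\min H$ by at most $TN\ln({\rm e}/\sigma^2)$. By (8), ordering persists whenever $T\ln(\bar r/r_0)\ll\varepsilon_c$. The law (4) holds for the thermal energy whenever $T\ln(\bar r/r_0)\ll\eta^2\varepsilon_c$.

**g. Some General Features of the Result.** In the low-density limit, the geometry of the wells and the shape of the band away from its edge drop out completely. For a flat edge the excess energy is a universal multiple of $\sqrt{\varepsilon_c\varepsilon_F}$, shared equally between deformation and levels. Defects and changes of orientation do not contribute at this order, so the dipole glass proposed in Ref. [3] gives the energy exactly.

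The proof applies unchanged to any repulsion $v\propto r^{-\nu}$ with $\nu>0$. The weight $t^{-1/2}$ becomes a multiple of $t^{\nu/2-1}$, the matrix $D$ remains summable, and $\sigma/\gamma$ in (17) becomes $\sigma^\nu/\gamma$. Then $\lambda=\gamma^{-\alpha}\sigma^{\nu\alpha-2}$, and ordering occurs if and only if $\nu\alpha<2$. In particular, a flat band edge does not order under the $r^{-3}$ law that a nearby gate produces at large distances.

Three questions remain open. First, the order proved here is local: the reference lattice may shift and turn from one patch to another, as Larkin's argument [4] suggests it must, and we have not determined the length over which it does so. Second, $K$ is given by the limit (13) and the bounds (5), but not in closed form. Third, we have not treated three dimensions, where no analogue of (3) is known and the ground state of the clean system is itself undetermined.
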